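\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The threshold for perfect packings by squares]{Perfectly packing a square by squares: the threshold $1/(n\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that for $1/2<t<1$ the squares of sidelength $n^{-t}$, $n\ge n_0$, perfectly pack a square once $n_0$ is large, and Jiang recently proved the analogous statement for the rectangles $\frac1n\times\frac1{n+1}$. We extend both results to regularly distributed sidelengths as small as $1/(n\log n)$. In particular, the squares of sidelength $1/p$, with $p$ running over all sufficiently large primes, perfectly pack a square. This rate is optimal: sidelengths that are $o(1/(n\log n))$ and obey a Diophantine condition never perfectly pack a rectangle. For the sidelengths $n^{-t}$ we obtain a packing for all $1/2<t\le1$, with $n_0$ independent of $t$, and we show that there is none for $t>1$ outside a countable set of irrational exponents. That set is empty if Schanuel's conjecture holds.
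\end{abstract}

\maketitle

\section{Introduction}

A countable family of rectangles\footnote{Rectangles and squares are closed and axis-parallel, except in Remark \ref{rotate}. The \emph{width} $w(R)$ and \emph{height} $h(R)$ of a rectangle $R$ are its shorter and longer sidelengths.} \emph{packs} a region $\Omega$ if its members can be placed in $\Omega$ with disjoint interiors. The packing is \emph{perfect} if the uncovered part of $\Omega$ is a null set. A finite perfect packing will be called a \emph{partition}.

Two open questions of Meir and Moser \cite{meir} ask whether the rectangles $\frac1n\times\frac1{n+1}$, $n\ge1$, perfectly pack the unit square, and whether the squares of sidelength $1/n$, $n\ge2$, perfectly pack a rectangle. Packings with very little waste were found by computer in \cite{paulhus} (see also \cite{gj}) and \cite{zhu}. For the slower sequence $n^{-t}$, $n\geq1$, perfect packings of a rectangle are known when $1/2<t\le2/3$; see \cite{chalcraft}, \cite{wastlund}, \cite{joos}, \cite{jz}.

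Much more is known if finitely many initial terms may be discarded. Tao \cite{tao} proved that for $1/2<t<1$ the squares of sidelength $n^{-t}$, $n\ge n_0$, perfectly pack a square when $n_0$ is large in terms of $t$. Sono \cite{sono} extended this to other sequences, including $p^{-t}$ with $p$ prime, again for $t<1$. At the endpoint $t=1$, Kislovskiy, Lerner and Senkevich \cite{kls} gave an algorithm with a conditional analysis. Jiang \cite{jiang} then proved, by a randomized construction, that the rectangles $\frac1n\times\frac1{n+1}$, $n\geq n_0$, perfectly pack a square for every $n_0\geq10^{1000}$. We know of no earlier result of this kind, positive or negative, for sidelengths that are $o(1/n)$.

In this paper we locate the point at which such packings cease to exist. For power laws it is $t=1$.

\begin{theorem}\label{power}
\leavevmode
\begin{enumerate}[(i)]
\item There is an absolute constant $N_0$ such that, for all $1/2<t\le1$ and $n_0\ge N_0$, the squares of sidelength $n^{-t}$, $n\ge n_0$, perfectly pack a square.
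\item Let $n_0\ge1$, and let $E$ be the set of $t>1$ for which the squares of sidelength $n^{-t}$, $n\ge n_0$, perfectly pack some rectangle. Then $E\cap[1+\eta,\infty)$ is finite for every $\eta>0$, and $E$ contains no rational number. If Schanuel's conjecture is true, then $E$ is empty.
\end{enumerate}
\end{theorem}

On a finer scale the harmonic sequence is not the limit: there is a factor of $\log n$ to spare. Our main result is the following.

\begin{theorem}\label{main}
Let $0<\theta<1$, $C\ge1$ and $x_0\geq2$. Let $s_1\ge s_2\ge\cdots$ be positive numbers with $\sum s_n^2<\infty$, and put $N(x)\coloneqq\#\{n:s_n>1/x\}$. Suppose that there is a nondecreasing function $F\colon[x_0,\infty)\to[1,\infty)$ such that, for all $x\ge x_0$,
\begin{align}
N(2x)-N(x)&\le C\,F(x)\frac{x}{\log x},\label{upper}\\
N(x+x^{1-\theta})-N(x)&\ge C^{-1}F(x)\frac{x^{1-\theta}}{\log x}.\label{lower}
\end{align}
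Let $T_n$ be a rectangle of height $s_n$ and width at least $s_n-s_n^{1+\theta}$, for instance a square of sidelength $s_n$. If $s_{n_0}$ is small enough in terms of $\theta,C,x_0$, then translates of the $T_n$, $n\ge n_0$, perfectly pack a square.
\end{theorem}

The case $F=1$ covers $s_n=1/(n\log n)$. The case $s_n=1/n$, $F(x)=\log x$ contains Jiang's theorem, apart from its explicit constant, and shows that the rectangles need not be rotated.

The rate $1/(n\log n)$ cannot be improved. Some arithmetic hypothesis is needed to make this precise, since three squares of sidelength $2^{-k}$ for each $k\ge1$ perfectly pack the unit square. Call a sequence $(s_n)$ in $(0,1/2]$ \emph{Diophantine} if there is $A\ge1$ such that
\begin{equation}\label{dioph}
|\pm s_{n_1}\pm\dots\pm s_{n_j}|\ge\bigl(\min_i s_{n_i}\bigr)^{Aj}
\end{equation}
for all $j\ge1$, all distinct $n_1,\dots,n_j$, and all choices of sign. This is the generic situation (Remark \ref{generic}).

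\begin{theorem}\label{sharp}
Let $(s_n)$ be an infinite Diophantine sequence with
\begin{equation}\label{sparse}
\sum_{n:\,s_n\ge1/x}s_n=o(\log\log x)\qquad(x\to\infty),
\end{equation}
as is the case if $s_n=o(1/(n\log n))$. Then the squares of sidelength $s_n$ do not perfectly pack any rectangle.
\end{theorem}

Both theorems apply to the primes, which lie exactly at the threshold.

\begin{corollary}\label{primes}
For all large $p_0$, the squares of sidelength $1/p$, with $p\ge p_0$ prime, perfectly pack a square. If $\mathcal P$ is an infinite set of primes of relative density zero, then the squares of sidelength $1/p$, $p\in\mathcal P$, do not perfectly pack any rectangle.
\end{corollary}

We now describe the construction. As in \cite{tao}, most tiles are placed in large near-lattice arrays, which create little new boundary. As in \cite{kls} and \cite{jiang}, we deliberately leave thin gaps of prescribed width, to be refilled by much smaller tiles, and an area count shows that a reserve of empty space always survives. In those two papers every tile leaves a gap about as long as itself, and a fixed proportion of all tiles is spent on refilling gaps. Two new ingredients reduce this cost. First, we refill a thin strip with \emph{two} columns of tiles, one against each wall, so that the new gap is no longer than the old one. The total length of the gaps then stays small for ever. Second, the freedom to choose two tile sizes with a given sum lets us send a gap of width about $2^{-k}$ to any one of $\asymp k$ later dyadic scales, and we choose the least loaded. Each scale thus receives only an $O(1/k)$ share of the total length. This is the source of the logarithm.

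The obstructions come from slicing a packing by horizontal lines, a classical device (compare Wesler \cite{wesler}). We do not settle the original questions of Meir and Moser, in which no terms may be discarded, and we have not been able to show unconditionally that the set $E$ is empty.

\section{Initial reductions}\label{reductions}

We begin by deducing Theorem \ref{power}(i) and Corollary \ref{primes}. If $s_n=n^{-t}$ with $1/2<t\le1$, then for $x\ge4$ we have
$$N(2x)\le4x^{1/t},\qquad N(x+x^{1/2})-N(x)\ge x^{1/t-1/2}-1\ge\tfrac12x^{1/t-1/2}.$$
So Theorem \ref{main} applies with $\theta=1/2$, $C=x_0=4$ and $F(x)=x^{1/t-1}\log x$. As $s_{n_0}\le n_0^{-1/2}$, the resulting $N_0$ does not depend on $t$.

For the primes take $F=1$ and $\theta=1/3$. Then \eqref{upper} is Chebyshev's bound, and \eqref{lower} follows from Ingham's theorem \cite{ingham} that $\pi(x+x^c)-\pi(x)\sim x^c/\log x$ for fixed $5/8<c<1$. A signed sum of reciprocals of distinct primes is nonzero, and hence at least the reciprocal of their product in absolute value; this gives \eqref{dioph} with $A=1$. For a set of relative density zero, \eqref{sparse} follows by partial summation. Thus Corollary \ref{primes} follows from Theorems \ref{main} and \ref{sharp}.

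The rest of this section and the next are devoted to Theorem \ref{main}. In these two sections, the constants implied by $O(\cdot)$, $\ll$, $\gg$ and $\asymp$ depend only on $\theta$, $C$ and $x_0$. We call the $T_n$ with $n\ge n_0$ \emph{tiles}, and $s_n$ the \emph{size} of $T_n$. A tile is \emph{odd} or \emph{even} according to the parity of $n$. The \emph{level} of a number $x>0$ is the integer $k$ with $2^{-k-1}<x\le2^{-k}$. The level of a tile is that of its size, and the level of any other rectangle is that of its width. Let $k_0$ be the level of $s_{n_0}$. By hypothesis we may take $k_0$ as large as we wish.

Put $\eps\coloneqq\theta/100$. To each level $k\ge k_0$ we attach the parameters
$$r\coloneqq2^{-k},\qquad M\coloneqq2^{3\eps k},\qquad\gamma\coloneqq2^{-\eps k}r,\qquad\delta\coloneqq2^{-10\eps k}r,$$
whose dependence on $k$ is suppressed. The two sidelengths of a tile of size at most $r$ differ by at most $r^{1+\theta}\le\delta/3$. By \eqref{upper},
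\begin{equation}\label{count}
\#\{\text{tiles of level }k\}\ll F(2^k)2^k.
\end{equation}
We use \eqref{lower} through the following lemma.

\begin{lemma}[Supply of tiles]\label{supply}
Let $k>k_0$, and let $I\subset[r/16,r]$ be an interval of length $|I|\ge\delta$. Then there are $\gg F(2^k)4^k|I|/k$ odd tiles with both sidelengths in $I$, and likewise for even tiles.
\end{lemma}

\begin{proof}
The reciprocals of the middle third of $I$ form a subinterval of $[2^k,2^{k+4}]$ of length at least $4^k|I|/3\ge2^{(1-10\eps)k}/3$. It contains $\gg4^k|I|2^{-(1-\theta)k}$ disjoint intervals $[x,x+x^{1-\theta})$. By \eqref{lower}, the middle third therefore contains $\gg F(2^k)4^k|I|/k$ of the $s_n$. Their indices are consecutive and exceed $n_0$, so about half have each parity. The corresponding widths also lie in $I$.
\end{proof}

Applying the lemma at level $k+4$, we find that for all $k\ge k_0$
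\begin{equation}\label{future}
\sum_{n:\,s_n\le2^{-k-4}}\operatorname{area}(T_n)\gg F(2^k)2^{-k}/k.
\end{equation}

A \emph{block} is a rectangle whose height is at most four times its width. The construction uses three local operations, each valid at any level $k\ge k_0$.

\begin{proposition}[Filling a square with an array]\label{array}
Let $Q$ be a square of sidelength $D\in[Mr,2Mr)$.
\begin{enumerate}[(a)]
\item Let $r/2<\sigma\le r$ and $m\coloneqq\lfloor D/\sigma\rfloor-2$, so that $m\asymp M$. Given $m^2$ tiles with both sidelengths in $[\sigma-2\delta,\sigma]$, one can partition $Q$ into these tiles, $O(M)$ blocks of level greater than $k$, and $O(M^2)$ blocks of level greater than $(1+4\eps)k-2$.
\item Given one tile of level $k$, one can partition $Q$ into this tile and $O(M^2)$ blocks of level greater than $k$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Narrowing a strip without lengthening it]\label{strip}
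Let $R$ be a rectangle of level $k$, with width $w$ and height $h\le Mw$. Let $j$ be an integer with
\begin{equation}\label{target}
(1+7\eps)k\le j\le(1+8\eps)k,
\end{equation}
let $w/4\le a\le w/3$, and put $b\coloneqq w-a-\frac342^{-j}$. Suppose that we are given at least $6M$ tiles with both sidelengths in $[a-\delta,a]$, and at least $6M$ with both sidelengths in $[b-\delta,b]$. Then one can partition $R$ into $O(h/r)$ of these tiles, $O(1)$ blocks of level greater than $k$, and a family of rectangles of level $j$. The heights of the rectangles in this family sum to at most $h$, and their number is at most the number of tiles used.
\end{proposition}

\begin{proposition}[Shrinking a block]\label{block}
Let $R$ be a block of level $k$ and width $w$. Suppose that we are given $60$ tiles with both sidelengths in $[w/4-2\gamma,w/4-\gamma]$. Then one can partition $R$ into some of these tiles, a single block of level greater than $k$, and at most $120$ rectangles, each of height at most $r$ and of level in $((1+\eps)k-2,(1+\eps)k]$.
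\end{proposition}

We postpone the proofs to Section \ref{local}, and first use these propositions to prove Theorem \ref{main}.

\subsection{The construction}

Let $S$ be a square whose area is the total area of the tiles, and let $L$ be its sidelength. We maintain a partition of $S$ into placed tiles and three kinds of empty rectangle: \emph{slots}, \emph{strips} and blocks. The strips are the rectangles of level $j$ produced by Proposition \ref{strip} and the thin rectangles produced by Proposition \ref{block}. Initially $S$ is a single slot. By \eqref{future} we have $L^2\gg2^{-k_0}/k_0$. Hence for each $k\ge k_0$ there is a unique integer $\ell\geq 0$ such that $D_k\coloneqq2^{-\ell}L$ lies in $[Mr,2Mr)$, and $D_k$ is nonincreasing in $k$.

At any moment, the \emph{load} $\Lambda_j$ is the total height of all strips of level $j$ created so far, including those that have since been filled.

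We work in stages $k=k_0,k_0+1,\dots$. When stage $k$ begins, all tiles of level less than $k$ have been placed, and all strips and blocks present have level at least $k$. The stage has three steps.

\begin{enumerate}[\bfseries Step 1.]
\item Cut each strip of level $k$, of width $w$ and height $h$, into $\lceil h/(Mw)\rceil$ equal \emph{pieces} of width $w$ and height at most $Mw$. (Pieces do not count as new strips.) Apply Proposition \ref{strip} to the pieces one at a time, using unplaced odd tiles. Each time, choose $j$ in the range \eqref{target} so that the current load $\Lambda_j$ is least.
\item Apply Proposition \ref{block} to each block of level $k$, using unplaced even tiles.
\item Subdivide the slots into slots of sidelength $D_k$. Sort the unplaced tiles of level $k$ into $O(r/\delta)$ classes, according to which interval $(\sigma-\delta,\sigma]$ contains their size, where $\sigma=r,r-\delta,r-2\delta,\dots$ and $\sigma>r/2$. From each class form as many groups of $m^2$ tiles as possible, with $m=\lfloor D_k/\sigma\rfloor-2$, and place each group in a slot by Proposition \ref{array}(a). Place each of the $O(M^2r/\delta)$ leftover tiles in a slot of its own by Proposition \ref{array}(b).
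\end{enumerate}

Every strip or block created in stage $k$ has level greater than $k$. So the stage is finite, and if it can be completed then stage $k+1$ can begin. Note also that the tiles placed in Steps 1 and 2 of stage $k$ have sizes in $(r/10,r]$, and hence levels between $k$ and $k+3$.

If all stages can be completed, then every tile is placed in $S$, and the packing is perfect because the areas agree. What has to be shown is that we never run out of tiles in Steps 1 and 2, or of slots in Step 3.

Call a block \emph{primary} if it is created in Step 1 or Step 3, and let $B_j$ be the number of primary blocks of level at most $j$ created so far. Step 2 replaces a block by a single block of higher level. Consequently
\begin{equation}\label{chain}
\#\{\text{blocks of level }j\text{ created so far}\}\le B_j.
\end{equation}
Put $\eta\coloneqq2^{-\eps k_0/2}$. We shall prove by induction on $k$ that stage $k$ can be completed, and that throughout it
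\begin{equation}\label{invariant}
B_j\le F\,2^{(1-2\eps)j}\quad\text{and}\quad\Lambda_j\le\frac{\eta F}{j}\qquad\text{for all }j\ge k_0,
\end{equation}
where from now on $F$ stands for $F(2^k)$. As $F(\cdot)$ is nondecreasing, we may assume that \eqref{invariant} holds when stage $k$ begins; for $k=k_0$ this is trivial. For $j\le k$ the quantities $B_j,\Lambda_j$ do not change during the stage, so we are free to use \eqref{invariant} for these $j$.

\subsection{The bounds persist}

Consider any moment reached during stage $k$. We first bound the loads. By \eqref{chain} and \eqref{invariant}, Step 2 of a stage $i\le k$ creates $O(F2^{(1-2\eps)i})$ strips, of total height $O(F2^{-2\eps i})$, at levels $(1+\eps)i+O(1)$. It follows that all instances of Step 2 together contribute $O(F2^{-\eps j})$ to $\Lambda_j$. Moreover, Step 1 never increases the total height of the strips and pieces present, and Step 3 creates no strips. So this total height has at all times been
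\begin{equation}\label{length}
\ll\sum_{i\ge k_0}F2^{-2\eps i}\ll F2^{-2\eps k_0}.
\end{equation}

Now consider the last occasion, if any, on which level $j$ was chosen in Step 1. Say this happened in stage $i$, so that $i\asymp j$. There were $\gg i$ levels to choose from. All of them exceeded $i$, so every strip counted in their loads was still present. By \eqref{length} and the minimality of the choice, we then had $\Lambda_j\ll F2^{-2\eps k_0}/j$. The operation itself added at most $2^{-(1-3\eps)i}\le2^{-j/2}$ to $\Lambda_j$, and any later additions came from Step 2. Thus
$$\Lambda_j\ll\frac{F2^{-2\eps k_0}}{j}+F2^{-\eps j}.$$
Since $j\ge k_0$ and $k_0$ is large, this gives the second bound in \eqref{invariant}.

Next we count the strips of a level $i\le k$. Those created in Step 2 come from $O(1)$ stages $i/(1+\eps)+O(1)$, so there are $O(F2^{(1-2\eps)i/(1+\eps)})$ of them. Those created in Step 1 come from stages at most $i/(1+7\eps)$, and are no more numerous than the tiles placed in Step 1 of those stages. Such tiles have level at most $i/(1+7\eps)+3\le k$, so by \eqref{count} there are $O(F2^{i/(1+7\eps)})$ of them. In all there are $O(F2^{(1-5\eps/2)i})$ strips of level $i$. The number of pieces in stage $i$ is therefore
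$$\ll F2^{(1-5\eps/2)i}+2^{(1-3\eps)i}\Lambda_i\ll F2^{(1-5\eps/2)i},$$
and each piece yields $O(1)$ primary blocks, of level greater than $i$.

By \eqref{count}, Step 3 of stage $i\le k$ builds $O(F2^{(1-6\eps)i})$ arrays. These yield $O(F2^{(1-3\eps)i})$ blocks of level greater than $i$, and $O(F2^i)$ blocks of level greater than $(1+4\eps)i-2$. The $O(2^{16\eps i})$ leftover tiles yield a further $O(2^{22\eps i})$ blocks of level greater than $i$. Summing over $i$ and recalling that $\eps<1/100$, we obtain
$$B_j\ll\sum_{i<j}F2^{(1-5\eps/2)i}+\sum_{i\le(j+2)/(1+4\eps)}F2^i\ll F2^{(1-5\eps/2)j}.$$
As $j\ge k_0$ is large, this gives the first bound in \eqref{invariant}.

\subsection{The stage can be completed}

Steps 1 and 2 are vacuous when $k=k_0$, so in discussing them we may use Lemma \ref{supply}. Until Step 3 of stage $k$ begins, any placed tile of size at most $r$ was placed in Step 1 or Step 2 of one of the stages $k-3,\dots,k$. Step 1 of stage $i$ uses $O(2^i\Lambda_i)$ tiles and Step 2 uses $O(B_i)$. So among the tiles of size at most $r$, we have placed
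\begin{equation}\label{used}
O(\eta F2^k/k)\text{ odd tiles}\quad\text{and}\quad O(F2^{(1-2\eps)k})\text{ even tiles}.
\end{equation}

In Step 1, fix a piece of width $w$ and the chosen level $j$. Let $a$ run over the $\gg r/\delta$ multiples of $2\delta$ in $[w/4,w/3]$. The resulting intervals $[a-\delta,a]$ and $[b-\delta,b]$ are all disjoint, and lie in $[r/16,r]$. By \eqref{used} and the pigeonhole principle, there is an $a$ for which the two intervals contain the sizes of only $O(\eta F4^k\delta/k)$ placed odd tiles. By Lemma \ref{supply}, each of them contains both sidelengths of $\gg F4^k\delta/k$ odd tiles. Since $\eta$ is small, each interval supplies $\gg2^{(1-10\eps)k}/k$ unplaced odd tiles, which is more than $6M$.

In Step 2, Lemma \ref{supply} provides $\gg F2^{(1-\eps)k}/k$ even tiles with both sidelengths in the required interval. By \eqref{used}, at least $60$ of them are unplaced.

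Finally, suppose that at some moment in Step 3 no slot remains. Then the total area of the unplaced tiles equals that of the strips and blocks present, all of which have level greater than $k$. By \eqref{chain} and \eqref{invariant}, this area is at most
$$\sum_{j>k}\bigl(2^{-j}\Lambda_j+4\cdot4^{-j}B_j\bigr)\ll\frac{\eta F2^{-k}}{k}+F2^{-(1+2\eps)k}.$$
But no tile of size at most $2^{-k-4}$ has yet been placed, so by \eqref{future} the same area is $\gg F2^{-k}/k$. For large $k_0$ this is a contradiction. The induction is complete, and Theorem \ref{main} is reduced to the three propositions.

\section{Efficiently packing slots, strips and blocks}\label{local}

In this section $o(\cdot)$ refers to the limit $k\to\infty$. All our hypotheses on tiles concern both sidelengths, so it never matters how a tile is oriented. We shall repeatedly use the following observation. A rectangle $R$ with both sidelengths at least $r/200$ can be \emph{chopped} into $O(\operatorname{area}(R)/r^2)$ blocks of level greater than $k$: divide each side into equal parts with lengths in $[r/200,r/100)$.

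\begin{proof}[Proof of Proposition \ref{array}]
For (b), put the tile in a corner of $Q$, cut the remainder into two rectangles, and chop them.

For (a) we use the near-lattice arrangement of \cite[Section 3]{tao}, with a deliberate shear added so that the holes are nearly square. Let $Q=[0,D]^2$ and $\tau\coloneqq2^{-4\eps k}r$, and note that
\begin{equation}\label{shear}
m\delta=o(\tau),\qquad m\tau=o(r).
\end{equation}
Index the tiles by $1\le i,j\le m$, and let $u_{i,j}$ and $v_{i,j}$ be their horizontal and vertical sidelengths. Put $u_{i,j}=v_{i,j}=\sigma$ if $i$ or $j$ belongs to $\{0,m+1\}$. Define
\begin{align*}
x_{i,j}&\coloneqq\sigma+j\tau+\sum_{1\le i'<i}u_{i',j}&&(1\le i\le m+1,\ 0\le j\le m+1),\\
y_{i,j}&\coloneqq\sigma-i\tau+\sum_{1\le j'<j}v_{i,j'}&&(0\le i\le m+1,\ 1\le j\le m+1).
\end{align*}
By \eqref{shear}, these numbers satisfy
\begin{equation}\label{approx}
x_{i,j}=i\sigma+j\tau+o(\tau)=i\sigma+o(r),\qquad y_{i,j}=j\sigma-i\tau+o(\tau)=j\sigma+o(r).
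\end{equation}
Set also $x_{0,j}=y_{i,0}\coloneqq0$ and $x_{m+2,j}=y_{i,m+2}\coloneqq D$, and consider the rectangles
\begin{align*}
R_{i,j}&\coloneqq[x_{i,j},x_{i+1,j}]\times[y_{i,j},y_{i,j+1}]&&(0\le i,j\le m+1),\\
H_{i,j}&\coloneqq[x_{i,j-1},x_{i,j}]\times[y_{i,j},y_{i-1,j}]&&(1\le i,j\le m+1).
\end{align*}

We claim that they partition $Q$. Cut $Q$ along the lines $x=(i+\frac12)\sigma$ and $y=(j+\frac12)\sigma$ for $1\le i,j\le m$. Each of the resulting cells contains exactly one point $(i\sigma,j\sigma)$ with $1\le i,j\le m+1$. By \eqref{approx}, that cell meets only $H_{i,j}$ and the four rectangles $R_{i-1,j-1}$, $R_{i,j-1}$, $R_{i-1,j}$, $R_{i,j}$. Within the cell, these four agree with the quadrants
\begin{gather*}
\{x\le x_{i,j-1},\ y\le y_{i-1,j}\},\qquad\{x\ge x_{i,j-1},\ y\le y_{i,j}\},\\
\{x\le x_{i,j},\ y\ge y_{i-1,j}\},\qquad\{x\ge x_{i,j},\ y\ge y_{i,j}\}.
\end{gather*}
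Since $x_{i,j-1}<x_{i,j}$ and $y_{i,j}<y_{i-1,j}$, the quadrants and $H_{i,j}$ cover the plane with disjoint interiors. This proves the claim.

The $R_{i,j}$ with $1\le i,j\le m$ are translates of the given tiles. As $\sigma\le D-(m+1)\sigma<2\sigma$, the other $O(M)$ rectangles $R_{i,j}$ have both sidelengths in $[r/4,3r]$, and we chop them. Each $H_{i,j}$ has both sidelengths $(1+o(1))\tau$, so it is a block of level greater than $(1+4\eps)k-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strip}]
If $h<10w$, simply chop $R$. Otherwise take $R=[0,w]\times[0,h]$. Tiles of the first kind have sidelengths in $[w/5,w/3]$, and those of the second kind have sidelengths in $[w/2,3w/4]$.

Starting at $y=0$, stack tiles of the first kind against the left wall for as long as they fit below $y=h-w$. Their horizontal sides lie at $0=y_0<y_1<\dots<y_p$, where $p\le5M$ and $h-4w/3<y_p\le h-w$. In the same way form a stack of tiles of the second kind, with horizontal sides at $0=z_0<z_1<\dots<z_q$, where $q\le2M$ and $h-3w<z_q\le h-2w$. We place this stack against the right wall, raised by an amount $\xi\in[w/20,w/10]$ such that
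\begin{equation}\label{offset}
|\xi+z_l-y_i|\ge2^{-j}\quad\text{and}\quad|\xi+z_q-y_i|\ge w/100\qquad\text{for all }i,l.
\end{equation}
Such a $\xi$ exists. The first condition excludes a set of measure $O(M^22^{-j})=o(w)$, by \eqref{target}. The second excludes measure at most $w/50$, because the $y_i$ are at least $w/5$ apart. The two stacks are disjoint since $a+b<w$, and they contain $O(h/r)$ tiles. Note that $\xi<y_1$ and $\xi+z_q<y_p$.

Cut the uncovered part of $R$ into rectangles along the horizontal lines $y=y_i$ and $y=\xi+z_l$. At most $p+q$ of these rectangles lie between $y=\xi$ and $y=\xi+z_q$. Each of them lies between a left tile and a right tile, so its horizontal sidelength belongs to
$$\bigl[\tfrac342^{-j},\tfrac342^{-j}+2\delta\bigr]\subset(2^{-j-1},2^{-j}].$$
Its vertical sidelength is at least $2^{-j}$ by \eqref{offset}. So these rectangles have level $j$, and their heights sum to $z_q\le h$.

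There remain one rectangle below $y=\xi$ and $O(1)$ rectangles above $y=\xi+z_q$. By \eqref{offset}, all their sidelengths lie in $[w/100,2w]$, and we chop them into $O(1)$ blocks.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Put $\rho\coloneqq w/4$, and write $h(R)=\ell\rho+w'$ with $\ell\le15$ an integer and $\rho\le w'<2\rho$. Then $R$ is partitioned into $4\ell\le60$ squares of sidelength $\rho$ and one $w\times w'$ rectangle. The latter is a block of width less than $w/2$, so its level exceeds $k$. In a corner of each square place a tile, say of dimensions $u\times v$. The rest of the square splits into a $(\rho-u)\times\rho$ rectangle and a $u\times(\rho-v)$ rectangle. Both have width in $[\gamma,2\gamma]$ and height at most $r$, as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Obstructions to perfect packing}\label{obstructions}

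Suppose that infinitely many squares $S_n$, of sidelengths $s_n$, perfectly pack $[0,W]\times[0,H]$. For $0\le y\le H$, let $A_y$ be the set of $n$ such that the horizontal line at height $y$ meets the interior of $S_n$. For each $n$, the set $\{y:n\in A_y\}$ is an interval of length $s_n$. The sum $\sum_{n\in A_y}s_n$ is at most $W$, and its integral over $y$ is $\sum s_n^2=WH$. Hence
\begin{equation}\label{slice}
\sum_{n\in A_y}s_n=W\qquad\text{for almost every }y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{power}(ii)]
Let $t\in E$, and take a perfect packing with $s_n=n^{-t}$, $n\ge n_0$.

Suppose that $t\ge1+\eta$. The interiors of $S_{n_0}$ and $S_{n_0+1}$ are disjoint, so after exchanging the axes if necessary, no $A_y$ contains both $n_0$ and $n_0+1$. Choose $N>n_0+1$, depending only on $n_0$ and $\eta$, with $\sum_{n>N}((n_0+1)/n)^{1+\eta}<1$. The set of $y$ for which $A_y\not\subset[n_0,N]$ has measure at most $\sum_{n>N}n^{-t}<(n_0+1)^{-t}$. So there are $y,y'$ obeying \eqref{slice} with $n_0\in A_y$, $n_0+1\in A_{y'}$ and $A_y,A_{y'}\subset[n_0,N]$. Subtracting the two equations, we find that
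$$\sum_{n=n_0}^Nc_nn^{-t}=0,\qquad c_n\in\{-1,0,1\},\quad c_{n_0}=1.$$
There are finitely many such exponential sums, and by Rolle's theorem each has finitely many real zeros. Thus $E\cap[1+\eta,\infty)$ is finite.

For the other assertions, note that $\int_0^H\#A_y\,dy=\sum s_n<\infty$, so that almost every $A_y$ is finite. With \eqref{slice} this shows:
\begin{equation}\label{finite}
\text{every }n\ge n_0\text{ lies in a finite set }A\text{ with }\sum_{m\in A}m^{-t}=W.
\end{equation}
The same holds with $H$ in place of $W$.

If $t$ is an integer, then $W$ and $H$ are rational. But $WH=\zeta(2t)-\sum_{n<n_0}n^{-2t}$ is irrational, because $\zeta(2t)$ is a nonzero rational multiple of $\pi^{2t}$.

Suppose next that $t$ is rational with denominator $q\ge2$. By Besicovitch's theorem \cite{besicovitch}, the numbers $d^{1/q}$, with $d$ a positive integer free of $q$th powers, are linearly independent over $\Q$. Each $m^{-t}$ is a positive rational multiple of one of them. By \eqref{finite}, $W$ lies in their span. Applying \eqref{finite} to a prime $n=p\geq n_0$, we see that the expansion of $W$ has a positive coefficient at some $d$ divisible by $p$. This cannot hold for infinitely many $p$.

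Finally, suppose that $t$ is irrational, and assume Schanuel's conjecture: if $z_1,\dots,z_d\in\mathbb C$ are linearly independent over $\Q$, then $\Q(z_1,\dots,z_d,e^{z_1},\dots,e^{z_d})$ has transcendence degree at least $d$. Let $p_1,\dots,p_m$ be the first $m$ primes. Their logarithms are then algebraically independent; let $V$ be their $\Q$-span. Suppose that $v_1,v_2\in V$ are linearly independent and that $tv_1,tv_2\in V$. Then $v_1\cdot(tv_2)=v_2\cdot(tv_1)$ is an identity between products of linear forms in the $\log p_i$, and unique factorization makes $tv_1$ a rational multiple of $v_1$, which is absurd. Hence $\dim(V+tV)\ge2m-1$. Applying the conjecture to a basis of $V+tV$, we get
$$\operatorname{trdeg}\Q(p_1^t,\dots,p_m^t)\ge(2m-1)-(m+1)=m-2.$$
As this holds for all $m$, there is a finite set $P$ of primes such that the $p^{-t}$ with $p\notin P$ are algebraically independent over $K\coloneqq\Q(p^{-t}:p\in P)$. By \eqref{finite}, we may enlarge $P$ so that $W\in K$. Now apply \eqref{finite} to a prime $n\ge n_0$ outside $P$. It expresses $W$ as a polynomial in the $p^{-t}$, $p\notin P$, with coefficients in $K$. The polynomial is nonconstant, since all its terms are positive and cannot cancel. This is a contradiction.
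\end{proof}

\begin{remark}\label{rotate}
Theorem \ref{power}(ii) remains true if the squares may be rotated arbitrarily. Indeed, when $\sum s_n<\infty$, almost every horizontal cross-section avoids all vertices, meets only finitely many squares, and is covered by them. Consecutive squares along such a line touch at a point interior to a side of each, so they are parallel, and the first is parallel to the left wall. Every square meets such a line, so all the squares are axis-parallel.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that a perfect packing exists. Implied constants may now depend on the packing and on $A$. Let $c_k(y)$ be the number of $n\in A_y$ for which $s_n$ has level $k$, and put
$$J_k(y)\coloneqq\sum_{k/2<i\le k}c_i(y),\qquad u_k(y)\coloneqq W-\sum_{n\in A_y:\,s_n>2^{-k-1}}s_n\geq0.$$
By \eqref{sparse},
\begin{equation}\label{mean}
\int_0^H\sum_{i\le k}c_i(y)\,dy=\sum_{n:\,s_n>2^{-k-1}}s_n=o(\log k).
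\end{equation}
In particular, there are $O(k2^k)$ squares of level at most $k$, and $\int_0^Hu_k=\sum_{s_n\le2^{-k-1}}s_n^2\ll k2^{-k}$. By Markov's inequality and the Borel--Cantelli lemma, almost every $y$ satisfies
\begin{equation}\label{small}
u_k(y)\le2^{-k/2}\quad\text{and}\quad J_k(y)\le k^3\qquad\text{for all large }k.
\end{equation}

We claim that, in the opposite direction, almost every $y$ satisfies
\begin{equation}\label{large}
u_k(y)\ge2^{-2A(k+1)J_k(y)}\qquad\text{for all large }k\text{ with }c_k(y)\ge1.
\end{equation}
Let $E_{k,J}$ be the set of $y$ with $c_k(y)\ge1$, $J_k(y)=J$ and $u_k(y)<2^{-2A(k+1)J}$. The horizontal sides of the squares of level at most $k/2$ divide $[0,H]$ into $O(k2^{k/2})$ open intervals. Let $y,y'\in E_{k,J}$ lie in the same interval. Then $A_y$ and $A_{y'}$ agree at levels up to $k/2$. So $u_k(y)-u_k(y')$ is a signed sum of at most $2J$ terms $s_n>2^{-k-1}$ with distinct indices, and it is less than $2^{-2A(k+1)J}$ in absolute value. By \eqref{dioph} the sum is empty, so the two lines meet the same squares of level $k$. As they meet at least one, each interval contains a part of $E_{k,J}$ of measure at most $2^{-k}$. Hence $\bigcup_{J\le k^3}E_{k,J}$ has measure $O(k^42^{-k/2})$. The claim now follows from the Borel--Cantelli lemma and \eqref{small}.

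By \eqref{dioph}, at most one finite set of indices has $\sum s_n=W$. Almost every line through a square outside that set has $A_y$ infinite, by \eqref{slice}. So there is a set $Y$ of positive measure on which $A_y$ is infinite and \eqref{small} and \eqref{large} hold.

Fix $y\in Y$, and call $k$ \emph{occupied} if $c_k(y)\ge1$. There are infinitely many occupied levels. If $k<k'$ are consecutive ones and $k$ is large, then $u_k(y)=u_{k'-1}(y)$. Comparing \eqref{small} with \eqref{large} gives
\begin{equation}\label{next}
k'\le4A(k+1)J_k(y)+1\le9AkJ_k(y).
\end{equation}
Put $G_i\coloneqq\sum_{2^i\le k<2^{i+1}}c_k(y)$, and let $i<i'$ be large consecutive indices at which $G$ is nonzero. Apply \eqref{next} to the last occupied level $k<2^{i+1}$. Since $1\le J_k(y)\le G_{i-1}+G_i$, we obtain
$$i'-i\le\log_2\bigl(18AJ_k(y)\bigr)\le18A(G_{i-1}+G_i).$$
Summing over all such $i\le I$ gives $I-O_y(1)\le36A\sum_{i\le I}G_i$. Therefore
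$$\liminf_{I\to\infty}\frac1I\sum_{k<2^{I+1}}c_k(y)\ge\frac1{36A}\qquad\text{for every }y\in Y.$$
By Fatou's lemma this contradicts \eqref{mean}.
\end{proof}

\begin{remark}\label{generic}
Let $(\sigma_n)_{n\ge4}$ be positive and nonincreasing with $\sigma_n\le1/n$, and let $B\ge2$. Choose the $s_n$ independently and uniformly from $[\sigma_n,\sigma_n+\sigma_n^B]$. Then $(s_n)$ is almost surely Diophantine. Indeed, there are at most $(2n)^j$ signed sums with $j$ terms and largest index $n$. Each is smaller than $\sigma_n^{(B+4)j}$ in absolute value with probability at most $2n^{-4j}$, and $\sum_{n,j}(2n)^jn^{-4j}<\infty$. Since $s_n^2\le\sigma_n$, it follows that almost surely \eqref{dioph} holds with $A=2B+8$ for all but finitely many sums. The remaining sums are almost surely nonzero, and are accommodated by increasing $A$.

Thus, if $\sigma_n=o(1/(n\log n))$, then for almost every such perturbation no tail of the sequence perfectly packs a rectangle. If $\sigma_n=1/(n\log n)$, then for every such perturbation all sufficiently late tails perfectly pack a square, by Theorem \ref{main}.
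\end{remark}

\end{document}
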